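# The diameter of preferential attachment graphs with edge-steps, up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** At step $s$ of the edge-step model, with probability $f(s)$ a new vertex attaches preferentially; otherwise an edge joins two preferentially chosen vertices. For every $f$ with $\limsup f<1$, with no regularity assumption, we determine the diameter up to an additive constant and the typical distance up to a tight error. For constant $f$, the classical Cooper–Frieze/Chung–Lu case, the order of the diameter was open. We show that it is asymptotic to $2\log t/\log\log t$ and find all unbounded corrections. For $f(s)=s^{-\gamma+o(1)}$ with $0<\gamma<1$ and $2/\gamma\notin\mathbb Z$, the diameter is exactly $\lceil 2/\gamma\rceil$.

## 1. Introduction

Let $G_1$ be one vertex with a loop, and let $f:\{2,3,\dots\}\to[0,1]$. For $s\ge2$, obtain $G_s$ from $G_{s-1}$ as follows.

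* With probability $f(s)$, perform a *vertex-step*: add a vertex, named $s$, and join it to a vertex chosen proportionally to degree.
* Otherwise perform an *edge-step*: join two vertices chosen independently and proportionally to degree.

For $f\equiv p$ this is the model of [8, 9], with power-law exponent $\tau=2+p/(2-p)$. Alves, Ribeiro and Sanchis [1] introduced general $f$. They obtained the exponent $2-\gamma$ when $f$ decreases to zero and varies regularly with index $-\gamma\in(-1,0]$. We address the other basic question about the model: how small a world is it?

Throughout, $L=\log t$, and "whp" means with probability tending to one as $t\to\infty$.

### Previous results

The best bounds I know on $\operatorname{diam}G_t$ are the following, all holding whp.

* For nonincreasing $f$, it is at least $\frac13\min\{L/\log L,\ L/\log(1/f(t))\}$ [2].
* It is $O(L)$ for every $f$ [3]; see also [12].
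* For decreasing, regularly varying $f$ of index $-\gamma<0$, it lies between $1/(4\gamma)$ and $100/\gamma+2$ [2].
* For $f(t)=L^{-\alpha}$ and $f(t)=e^{-L^\alpha}$, it is known up to constant factors [2].

For constant $f$ these bounds leave the order undetermined. The coupling results of [7] concern denser graphs.

For the standard preferential attachment graphs with cycles, the diameter is known to first order [4, 5, 11]. For $f\equiv1$, the graph is a tree whose diameter is known up to a tight error [13]. Every other nonincreasing $f$ satisfies our only assumption:
$$
f(s)\le p\quad\text{for all }s\ge s_0,\qquad\text{for some }p\in(0,1)\text{ and some }s_0. \tag{H}
$$

### New results

We need two deterministic quantities. First, set
$$
w_t=1,\qquad w_{s-1}=w_s+\frac{(2-f(s))w_s-f(s)}{s},\qquad 
\lambda_t=\sum_{s=2}^t\frac{f(s)}{2s\,w_s},
$$
$$
k_t=\max\{k\ge0:\ t\lambda_t^k/k!\ge1\}.
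$$
Second, for $0\le u\le L$, set
$$
A(u)=\frac12\int_0^u f(\lceil te^{-v}\rceil)\,dv,\qquad B(u)=u-A(u).
$$
Define $v_0=L/2$ and $B(v_{j+1})=A(v_j)$, and let
$$
r_t(x)=\min\{j\ge0:v_j\le x\}.
$$

**Theorem 1.** Under (H) there is a constant $C$, depending only on $p$, such that whp
$$
\bigl|\operatorname{diam}G_t-2k_t-2r_t(\log\log t)\bigr|\le C .
$$

**Theorem 2.** Under (H), let $U,U'$ be vertices of $G_t$ chosen independently and proportionally to degree. Then $\operatorname{dist}(U,U')-2r_t(1)$ is tight.

**Theorem 3.** If $f(s)=s^{-\gamma+o(1)}$ with $0<\gamma<1$, then whp
$$
\lceil2/\gamma\rceil\le\operatorname{diam}G_t\le\lfloor2/\gamma\rfloor+1 .
$$
In particular, the diameter is whp exactly $\lceil2/\gamma\rceil$ when $2/\gamma\notin\mathbb Z$.

**Corollary 4.** (a) Let $f\equiv p\in(0,1)$ and $\tau=2+p/(2-p)$. Let $k^*_t$ be the largest $k$ with $k!\le t\bigl(\frac12\log\frac1{3-\tau}\bigr)^k$. Then whp
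$$
\operatorname{diam}G_t=2k_t^*+\frac{2(\log\log t-\log\log\log t)}{|\log(\tau-2)|}+O(1)
=(2+o(1))\frac{\log t}{\log\log t}.
$$
The distance between two uniform vertices is $2\log\log t/|\log(\tau-2)|$ plus a tight error.

(b) If $f$ is slowly varying and satisfies (H), then whp
$$
\operatorname{diam}G_t=(2+o(1))\frac{\log t}{\log\log t+\log(1/f(t))}.
$$

### Method

Up to constants, $k_t$ is the depth of the deepest trees hanging from the graph, and $r_t(\log L)$ is the distance from their roots to the hubs.

We use several established ideas: a recursive forest underlying the graph (compare [3, 12]), climbing through layers of hubs [6], truncated path counting [10], and a second moment count of pendant paths [2].

The main new tool is the supermartingale of Section 5. Vertices on a long route to the hubs need not lie in a pendant tree, and losing even a constant factor per vertex would destroy the $O(1)$ precision. The supermartingale shows that allowing all other edges along the route gains only as much as $O(1)$ extra vertices would cost.

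## 2. Preliminaries

Constants $c,C>0$ depend only on $p$ and may change between occurrences. We take $t$ large and put $\beta=p/(2-p)<1$.

### The forest of ends

Step $s$ creates two *ends*, $(s,1)$ and $(s,2)$, called *twins*. For $s\ge2$, independently over steps, give them *parents* among the $2(s-1)$ earlier ends:

* in a vertex-step, both receive the same uniform parent, and $(s,1)$ is *marked*;
* in an edge-step, they receive independent uniform parents.

The *line* of an end consists of itself and its successive ancestors. Its *owner* is the vertex $r$ if $(r,1)$ is the first marked end on its line. If the line has no marked end, the owner is vertex $1$. Edge $s$ joins the owners of its two ends.

The owner of a uniform end is a degree-biased vertex, so this constructs $(G_s)$. Distances between ends mean distances between their owners. The successive marked ends on the line of a marked end $(v,1)$ give a path from $v$ to vertex $1$, the *birth path* of $v$.

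A direct calculation gives the following standard fact.

> **(F)** The line of an end of step $s$ visits each step $r<s$ independently with probability $1/r$, at a uniformly chosen end. For $2\le r<s$, it contains a marked end of step $r$ with probability $f(r)/(2r)$, independently over $r$ and of the type of step $s$.

For an integer $T\in[t^{0.99},t)$, put $Q=L^2(t/T)^2$. Let $\mathcal S$ be the event that every line has at most $L^2$ ends, and that every end has at most $Q$ descendants, itself included, reached through steps in $(T,t]$.

**Lemma 5.** $\mathbb P(\mathcal S^c)=O(t^{-10})$.

*Proof.* By (F), the length $J$ of a line satisfies $\mathbb Ee^J\le t^C$, which handles lines.

Let $N$ count the descendants in question of a fixed end. Put $m=\lceil L\rceil$ and $\Phi(N)=N(N+2)\cdots(N+2m-2)$. At step $s$, the count $N$ increases with probability at most $N/(s-1)$, and by at most two. So $\mathbb E\Phi(N)$ is multiplied by at most $1+2m/(s-1)$, and at time $t$ it is at most $(2m)^m(t/T)^{2m}$. Hence $\mathbb P(N>Q)\le(2m/L^2)^m$. Take a union bound over ends. ∎

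### Deterministic estimates

The *age* of step or vertex $s$ is $u_s=\log(t/s)$. For $1\le\sigma\le n\le t$,
$$
\mu(\sigma,n):=\prod_{\sigma<r\le n}\Bigl(1-\frac{f(r)}{2r}\Bigr)\asymp e^{A(u_n)-A(u_\sigma)}, \tag{1}
$$
with absolute constants. On $[0,L-\log s_0]$ we have
$$
0\le A'\le p/2,\qquad B'\ge1-p/2. \tag{2}
$$
There, $\Psi=B^{-1}\circ A$ is nondecreasing and $\Psi(v)\le\min\{\beta v,2A(v)\}$.

Put $q_s=w_s^{-1/2}\in(0,1]$, which is nondecreasing in $s$. Then
$$
(s/t)^2\le q_s^2\le C(s\vee s_0)/t. \tag{3}
$$
The first inequality follows from $w_{s-1}\le(1+2/s)w_s$. For the second, $\tilde w_s=w_s-1+2(1-p)$ satisfies $\tilde w_{s-1}\ge(1+1/s)\tilde w_s$ when $s\ge s_0$. Consequently
$$
\lambda_t\le C,\qquad A(v)\le2\lambda_te^{2v}. \tag{4}
$$

A constant $\delta=\delta(p)\in(0,1/600]$ will be fixed in Section 6. Sections 3–5 do not involve it. Define
$$
\bar\lambda=\max\{\lambda_t,t^{-\delta}\},\qquad M=\max\{L,1/\bar\lambda\}\le t^\delta,\qquad 
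\bar k=\max\{k:t\bar\lambda^k/k!\ge1\}.
$$
Then $\bar k\le\max\{k_t,1/\delta\}$ and $\bar k=o(L)$. We claim that
$$
(\bar k+1)/\bar\lambda\ge\sqrt M, \tag{5}
$$
$$
r_t(\log L)\le r_t(a\log M)+O(1)\quad\text{for each fixed }a. \tag{6}
$$

For (5), let $z$ be its left side. Then $z^{\bar k+1}>t$, so $z\log z>L/\bar\lambda\ge cM$.

For (6), boundedly many applications of $\Psi$ take $a\log M$ to some $v\le\frac12\log M$. This suffices if $M=L$. Otherwise (4) gives $A(v)\le2$, so $\Psi(v)\le4\le\log L$.

## 3. Balls around a central vertex

Write $\deg_n$ for degree, or total degree of a set, in $G_n$. Put $D(\sigma,n)=n\mu(\sigma,n)/(2\sigma)$. Let $V(\sigma,n)$ be the set of vertices $v\le\sigma$ with $\deg_n v\ge D(\sigma,n)$.

**Lemma 6.** With probability at least $1-16/\sigma$, we have $\deg_nV(\sigma,n)\ge n\mu(\sigma,n)$.

*Proof.* Let $X_s$ be the total degree in $G_s$ of the vertices $v\le\sigma$. Its mean is $m_s=2s\mu(\sigma,s)$, and $X_s/m_s$ is a martingale for $s\ge\sigma$. The increments of $X$ lie in $[0,2]$, so
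$$
\operatorname{Var}(X_n/m_n)\le\sum_{\sigma<s\le n}\frac{2(m_s-m_{s-1})}{m_s^2}\le\frac2{m_\sigma}=\frac1\sigma .
$$
Thus $X_n\ge\frac32n\mu(\sigma,n)$ with the stated probability. Vertices outside $V(\sigma,n)$ contribute at most $\frac12n\mu(\sigma,n)$ to $X_n$. ∎

Fix $\varepsilon=(1-p)^2/10$.

**Lemma 7.** Let $2n\le t$, $1\le m\le L$, and $t^\varepsilon\le\sigma_1,\dots,\sigma_m\le n$. Put $\mu_i=\mu(\sigma_i,n)$ and $D_i=D(\sigma_i,n)$. Let $\mu_0>0$, and suppose
$$
\sum_{i=1}^m\frac1{\mu_{i-1}D_i}\le\frac{1-p}{128}. \tag{7}
$$
Let $S_0$ be a vertex set determined by the first $n$ steps. Outside an event of probability $20mt^{-\varepsilon}$, the following holds. If $\deg_nS_0\ge n\mu_0/2$, then for each $i\le m$, the vertices within distance $i$ of $S_0$ in $G_{2n}$ have total degree at least $n\mu_i/2$.

*Proof.* Condition on the first $n$ steps, and assume the conclusion of Lemma 6 for every $V_i=V(\sigma_i,n)$. By (7), the interval $(n,2n]$ contains successive windows of lengths $\lceil64n/((1-p)\mu_{i-1}D_i)\rceil$.

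Put $v\in V_i$ into $S_i$ if some edge-step in window $i$ has both parents in $G_n$, the first owned by $v$ and the second owned by a vertex of $S_{i-1}$.

Suppose $\deg_nS_{i-1}\ge n\mu_{i-1}/2$. Each step of window $i$ then selects $v$ with probability at least $(1-p)\mu_{i-1}\deg_n v/(32n)$. So $v$ is missed with probability at most $\exp(-2\deg_nv/D_i)$.

The steps are independent and each selects at most one vertex, so these events are pairwise negatively correlated. The total degree missed therefore has mean at most $e^{-2}\deg_nV_i$ and variance at most $D_i\deg_nV_i$. It exceeds $\frac12\deg_nV_i$ with probability at most $8D_i/\deg_nV_i\le4/\sigma_i$. Induct on $i$. ∎

Given a vertex $o$, write $h_s(\cdot)$ for distance to $o$ in $G_s$.

**Proposition 8.** There is $\varepsilon_1=\varepsilon_1(p)>0$ with the following property. For $3\le K\le t^{\varepsilon_1}$, there are a vertex $o$, determined by the steps up to $t/K$, and a deterministic integer $R\le r_t(\log K)+C$, such that:

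(a) The following event $\mathcal P$ holds whp. For all $s\in[t/K,t]$ and $i\ge0$, at least a fraction $cK^{-C\beta^i}$ of the ends of $G_s$ have $h_s\le R+i$.

(b) For every $s\in[t/K,t]$ and every fixed end $e$ of $G_s$,
$$
\mathbb P\bigl(\mathcal P,\ h_s(e)>R+C\log K\bigr)\le C\bigl(t/(Ks)\bigr)^c .
$$

*Proof. Step 1: a ball of degree $tK^{-C}$.* Let $n_0=\lfloor t/(4K)\rfloor$. If $\sigma=\lceil te^{-z}\rceil\le n_0$ with $z\le L$, then (1) gives
$$
\mu(\sigma,n_0)\ge ce^{-A(z)},\qquad D(\sigma,n_0)\ge cK^{-1}e^{B(z)}. \tag{8}
$$

Take $z_0=(1-\varepsilon)L$, $\sigma_0=\lceil t^\varepsilon\rceil$, $S_0=V(\sigma_0,n_0)$ and $\mu_0=\mu(\sigma_0,n_0)$. By Lemma 6, whp $\deg_{n_0}S_0\ge n_0\mu_0$.

For $\varepsilon_1\le\varepsilon$, (2) and (8) show that every vertex of $S_0$ has degree at least $t^{1/2+\varepsilon}$. A given pair in $S_0$ is therefore joined during $(n_0,2n_0]$, except with probability $\exp(-ct^{2\varepsilon})$. So whp $S_0$ is a clique in $G_{2n_0}$. Let $o$ be its oldest vertex, or vertex $1$ if it is empty.

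Let $m$ be least with $\Psi^m(z_0)\le\log K$. Then $m\le r_t(\log K)+C=O(\log L)$. For $1\le i\le m$, set
$$
z_i=\Psi^i(z_0)+H+m-i,\qquad H=\frac{\log K+C_1}{1-p},\qquad\sigma_i=\lceil te^{-z_i}\rceil .
$$
For large $C_1$ and small $\varepsilon_1$, we have $t^\varepsilon\le\sigma_i\le n_0$. By (2) and (8),
$$
\mu_{i-1}D_i\ge cK^{-1}e^{B(z_i)-A(z_{i-1})}\ge ce^{C_1+(1-p)(m-i)} .
$$
Thus (7) holds for large $C_1$. Put $R=m+1$. Since $z_m\le C\log K$, Lemma 7 shows that whp the ball of radius $R$ about $o$ in $G_{2n_0}$ has degree at least $tK^{-C_2}$, for some $C_2\ge1$.

*Step 2: proof of (a).* For each $n=2^jn_0\le t/2$ with $j\ge1$, apply Lemma 7 to the ball of radius $R$ in $G_n$, with the following new parameters. Take $Z=(2C_2/p)\log K$ and $\mu_0=e^{-pZ/2}$. Let $m$ be least with $\beta^mZ\le1$, and set
$$
z_i=\beta^iZ+H+m-i,\qquad\sigma_i=\lceil ne^{-z_i}\rceil,
$$
where $H$ is a large constant. Again $\sigma_i\ge t^\varepsilon$ if $\varepsilon_1$ is small.

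By (1) and (2), $\mu_i\ge ce^{-pz_i/2}$ and $D_i\ge ce^{(1-p/2)z_i}$. Hence $\mu_{i-1}D_i\ge ce^{(1-p)(H+m-i)}$, and (7) holds.

Also $z_i\le C\beta^iZ$ for $1\le i\le m$. So $\mu_i\ge cK^{-C\beta^i}$ and $\mu_m\ge c$. Balls only grow with time and radius, so (a) follows for $s\in[2n,4n]$. These $O(L)$ intervals cover $[t/K,t]$, and a union bound applies.

*Step 3: proof of (b).* Let $\sigma=\lceil t/K\rceil$. Follow the line of $e$ until it first reaches an end $e^*$ of $G_\sigma$, revealing the outcomes of the $J$ steps after $\sigma$ that it visits. By (F), $\mathbb Ee^J\le CK^2$, so $\mathbb P(J>3\log K)\le C/K$. The unrevealed steps remain independent, with their original laws.

Choose $i^*\le C\log K$ with $\beta^{i^*}\log K\le1$. Consider an unrevealed step $r\in(\sigma,s]$, and suppose the inequality in (a) holds at time $r-1$. With conditional probability at least $c/r$, step $r$ is an edge-step whose parents are $e^*$ and an end with $h_{r-1}\le R+i^*$.

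When $J\le3\log K$, the probability that $\mathcal P$ holds and this never happens is at most $C(\sigma/s)^c$. If it does happen, then $h_s(e)\le J+1+R+i^*$. ∎

## 4. Typical distances

**Proposition 9.** Let $e,e'$ be independent uniform ends of $G_t$. For $H\ge C$,
$$
\mathbb P\bigl(\operatorname{dist}(e,e')<2r_t(H)-C\bigr)\le Ce^{-(1-p)H}+t^{-1/2}.
$$

*Proof.* For each end $g$ after step $1$, let $\xi_g$ be "marked" if $g$ is marked, and the parent of $g$ otherwise. These variables are independent.

The ownership of some ends by a vertex is certified by the values of $\xi$ along their lines, up to the first mark. Different certificates for the same ends are mutually exclusive. Certificates for distinct owners use disjoint variables. Summing over certificates gives:

> **(P)** The probability that several ownership events hold, with distinct owners, is at most the product of their probabilities.

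For an end $g$ of step $s$, put $\phi(g)=e^{A(u_s)}\ge1$. By (2), $\sum_g\phi(g)^2\le Ct$. For $0\le z\le L/2$ and distinct ends $g,g'$, we claim
$$
\mathbb P(\text{the owner of }g\text{ has age}>z)\le C\phi(g)e^{-A(z)}, \tag{9}
$$
$$
\mathbb P(g,g'\text{ have a common owner of age}\le z)\le\frac Ct\phi(g)\phi(g')e^{B(z)-A(z)}. \tag{10}
$$

Inequality (9) follows from (F) and (1).

For (10), the two lines must first meet at an end $g''$ of some step $r\ge te^{-z}$, with no marks before it. If $g''\ne g$, the line of $g$ reaches $g''$ in this way with probability at most $C\phi(g)/(r\phi(g''))$. The two paths use disjoint variables. So meeting points other than $g,g'$ contribute at most
$$
C\phi(g)\phi(g')\sum_{r\ge te^{-z}}r^{-2}e^{-2A(u_r)}
=\frac Ct\phi(g)\phi(g')\sum_{r\ge te^{-z}}\frac{e^{u_r-2A(u_r)}}r .
$$
This is within the bound (10), because $u-2A(u)=B(u)-A(u)$ has slope at least $1-p$. The case $g''=g'$ contributes at most $C\phi(g)/(r\phi(g'))$, which is also within (10). The case $g''=g$ is symmetric.

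If $g$ is uniformly random, (10) holds with $\phi(g)$ replaced by $1$, even when $g=g'$ is allowed.

Choose a constant $j_0$ with $\sum_{j\ge j_0}v_j\le L/10$. Put $m=r_t(H)-1$ and $J=m-j_0$. We may assume $J\ge1$. Set $z_i=v_{m-i}-H\ge0$ for $0\le i\le J$. By (2),
$$
A(z_{i+1})-B(z_i)\ge(1-p)H\qquad(0\le i<J). \tag{11}
$$

Say that $e$ *escapes* if, for some $0\le n<J$, there is a self-avoiding path of $n+1$ vertices starting at its owner such that the $i$th vertex has age at most $z_i$ for $i\le n$, and the last has age greater than $z_{n+1}$.

Sum over the $n$ oriented edges of such a path, using (P), (9) and (10). Each edge contributes $\sum_g\phi(g)^2\le Ct$. By (11), the escape probability is at most
$$
\sum_{n<J}C^{n+1}\exp\Bigl(\sum_{i=1}^n\bigl(B(z_i)-A(z_i)\bigr)-A(z_{n+1})\Bigr)
\le\sum_{n\ge0}\bigl(Ce^{-(1-p)H}\bigr)^{n+1}.
$$

Suppose neither end escapes and their distance is less than $2J$. A geodesic then has $n\le2J$ vertices, and its $i$th vertex has age at most $z_{\min(i,n+1-i)}$. We now have $n$ factors (10) and only $n-1$ edges. Since $J=O(\log L)$, this event has probability at most
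$$
2J\,C^{2J}\,t^{-1}\exp\Bigl(2\sum_{i=1}^Jz_i\Bigr)\le t^{-1/2}.\qquad∎
$$

*Proof of Theorem 2.* For the upper bound, apply Proposition 8(b) to both ends, with $s=t$ and $K$ a large constant. For the lower bound, apply Proposition 9 with $H$ a large constant, noting that $r_t(H)\ge r_t(1)-C\log H$. ∎

## 5. A supermartingale for families of ends

Fix an integer $T\in[t^{0.99},t)$. Fix at most $L^2$ *special* steps and condition on their outcomes. Call the other steps in $(T,t]$ *ordinary*. Fix some ends of special steps, called *seeds*, and write $s(e)$ for the step of an end $e$.

Part (b) below uses further data: a vertex $o$ determined by the first $T$ steps, an integer $R$, and numbers $0<x_1\le x_2\le\dots\le1$. Let $\mathcal P^*$ be the event that, for all $s\in[T,t]$,
$$
\text{for every }\ell\ge1,\text{ at least a fraction }x_\ell\text{ of the ends of }G_s\text{ have }h_s<R+\ell. \tag{12}
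$$
Define
$$
\kappa_0=0,\qquad\kappa_\ell=\frac{\kappa_{\ell-1}+(1-p)x_\ell}{2-p},\qquad 
y_\ell(s)=\frac1{1-\kappa_\ell+\kappa_\ell/q_s}\in(0,1].
$$
Then $y_0\equiv1$ and $y_\ell(t)=1$. For $\ell\ge1$, we have $y_\ell(s)\le q_s/\kappa_\ell$ and
$$
\kappa_\ell-\kappa_{\ell-1}=(1-p)(x_\ell-\kappa_\ell)\ge0. \tag{13}
$$

**Lemma 10.** The following hold uniformly under the above conditioning.

(a) Suppose all seeds lie in steps after $T$. The probability that every descendant of a seed reached through ordinary steps belongs to a vertex-step, the seeds themselves excepted, is
$$
(1+o(1))\prod_{e\text{ seed}}q_{s(e)}+O(t^{-10}).
$$

(b) Give each seed a level $\ell(e)\ge1$. Then
$$
\mathbb P\bigl(\mathcal P^*,\ \mathcal S,\ h_t(e)>R+\ell(e)\text{ for all seeds}\bigr)
\le2\prod_{e\text{ seed}}y_{\ell(e)}(s(e)\vee T).
$$

*Proof.* We prove (b) first. Grow a family $F_s$ of ends with levels, starting from the set $F_T$ of all seeds. At an ordinary step $s$, treat children of a member of level $\ell$ as follows.

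* In a vertex-step, add the unmarked child with level $\ell$. Add the marked child with level $\ell-1$, unless $\ell=1$.
* In an edge-step, *kill* the process if the parent of the child's twin has $h_{s-1}<R+\ell$. Otherwise add the child with level $\ell$.

On the event in (b), every member of level $\ell$ has $h_t>R+\ell$, by induction. So on that event the process is never killed. Define
$$
\Pi_s=\mathbf 1\{\text{not killed by time }s\}\prod_{e\in F_s}y_{\ell(e)}(s\vee s(e)).
$$
Freeze $\Pi$ as soon as $|F_s|>t^{0.1}$ or (12) fails. On the event in (b), neither happens, since $2L^2Q\le t^{0.1}$. Hence $\Pi_t=1$ on that event.

Consider an ordinary step $s$ before killing or freezing. Write $a=f(s)/2$, $b=1-a$, $q=q_s$, $y_\ell=y_\ell(s)$ and $N=|F_{s-1}|$. The recursion for $w$ gives
$$
1/q_{s-1}-1/q_s=(b/q-aq)/s+O(1/(qs^2)).
$$
So the factor of an already created member of level $\ell$ is multiplied by
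$$
\frac{y_\ell(s)}{y_\ell(s-1)}
=1+\frac{b-y_\ell\,[\,b(1-\kappa_\ell)+a\kappa_\ell q\,]}{s}+O(s^{-2}). \tag{14}
$$

Let $\theta_\ell\le1-x_\ell$ be the fraction of ends of $G_{s-1}$ with $h_{s-1}\ge R+\ell$. Additions and killing multiply $\Pi$ by a factor of conditional mean
$$
1-\frac1s\sum_{e}\Bigl(b-y_{\ell(e)}\bigl[\,ay_{\ell(e)-1}+(1-f(s))\theta_{\ell(e)}\bigr]\Bigr)+O(N^2/s^2). \tag{15}
$$
Here the sum is over members with $s(e)<s$. The error term covers edge-steps with both parents in the family.

By the harmonic–arithmetic mean inequality, $y_{\ell-1}\le1-\kappa_{\ell-1}+\kappa_{\ell-1}q$. So the square bracket in (14), minus the square bracket in (15), is at least
$$
(1-f(s))(x_\ell-\kappa_\ell)-a(1-q)(\kappa_\ell-\kappa_{\ell-1}).
$$
This is nonnegative by (13). Therefore
$$
\mathbb E[\Pi_s\mid\text{past}]\le\Pi_{s-1}\exp(O(N^2/s^2)). \tag{16}
$$
At a special step, only (14) acts, and $\Pi_s=\Pi_{s-1}\exp(O(N/s))$. The errors sum to $O((t^{0.2}+L^2t^{0.1})/T)=o(1)$. Thus $\mathbb E\Pi_t\le(1+o(1))\Pi_T$, proving (b).

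For (a), replace every $y_\ell$ by $q$. Add both children in vertex-steps, and kill at any ordinary edge-step with a parent in the family. Freeze only when $|F_s|>t^{0.1}$. Both square brackets now equal $aq$, so (16) is an equality and $\mathbb E\Pi_t=(1+o(1))\Pi_T$.

Unless frozen, $\Pi_t\in[0,1]$ is the indicator of the event in (a). Freezing depends only on ordinary steps and implies $\mathcal S^c$. Its conditional probability is therefore $O(t^{-10})$. ∎

## 6. The upper bound in Theorem 1

Let $T=\lceil t/M^6\rceil$. Apply Proposition 8 with $K=M^{C_3}$, where $C_3>6$ is large enough that the bound in part (b) is at most $M^{-4}$ for all $s\ge T$. Now fix $\delta=\min\{\varepsilon_1/C_3,1/600\}$. This ensures $K\le t^{\varepsilon_1}$ and $T\ge t^{0.99}$.

**The event $\mathcal P^*$.** Take a grid of $O(M\log M)$ times from $T$ to $t$, with consecutive ratios at most $1+1/M$. By Proposition 8 and Markov's inequality, whp at every grid time at most a fraction $1/M$ of the ends have $h_s>R+C\log K$. By monotonicity, this fraction is then at most $2/M$ at all times in $[T,t]$.

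Combine this with Proposition 8(a), and increase $R$ by a constant. We obtain that $\mathcal P^*$ holds whp, with $R\le r_t(\log L)+C$ and
$$
x_\ell=cM^{-\beta^\ell}\quad(\ell\le C\log M),\qquad x_\ell=1-2/M\quad(\ell>C\log M).
$$

We have $\sum_{\ell\le L}\log(1/x_\ell)\le C\log M$ and $\kappa_1\ge c/M$. With $\alpha=1/(2-p)<1$, concavity of the logarithm gives, for $\ell\ge2$,
$$
\log(1/\kappa_\ell)\le\alpha\log(1/\kappa_{\ell-1})+(1-\alpha)\log(1/x_\ell).
$$
Summing this inequality gives the first bound below, and (3) gives the other two:
$$
\prod_{1\le\ell\le L}\kappa_\ell^{-1}\le M^C,\qquad q_T^2\le CM^{-6},\qquad y_1(T)\le CM^{-2}. \tag{17}
$$
Lemma 10(b), with the single seed $(1,1)$ at level $1$, now shows that whp vertex $1$ has $h_t\le R+1$.

**Counting far vertices.** Let $1\le k\le L$. Suppose vertex $1$ has $h_t\le R+1$, but some vertex $v$ has $h_t>R+k+1$. The line of $(v,1)$ then has more than $k$ marked ends. Take its initial segment up to the $k$th mark.

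Number the marks on this segment $1,\dots,k$, from oldest to youngest. Give mark $\ell$ and its twin level $\ell$, and give the other ends of the segment level $1$. All these ends satisfy $h_t(e)>R+\ell(e)$.

Now fix a candidate segment, in steps $2\le s_1<\dots<s_m$ with $m\le L^2$, together with its $k$ designated marks. Its parent links and designated marks occur with probability
$$
\prod_{i=2}^m\frac1{2(s_i-1)}\prod_{\text{marks}}f(s_i)
\le2t\prod_{i=1}^m\frac1{2(s_i-1)}\prod_{\text{marks}}f(s_i).
$$
Declare these steps special, apply Lemma 10(b), and sum over candidates. The probability that $\mathcal P^*\cap\mathcal S$ holds and such a segment exists is at most
$$
4t\,\prod_{\ell=1}^k\kappa_\ell^{-2}\cdot
\frac1{k!}\Bigl(\sum_{s=2}^t\frac{f(s)q_{s\vee T}^2}{2(s-1)}\Bigr)^k\cdot
\prod_{s=2}^t\Bigl(1+\frac{y_1(s\vee T)}{s-1}\Bigr).
$$

By (17), the last product is at most $CM^6$. The sum is at most
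$$
(1+1/T)\lambda_t+CLM^{-6}\le(1+1/L)\bar\lambda .
$$
The whole expression is therefore at most $M^Ct\bar\lambda^k/k!$.

For $k=\bar k+1+j$, (5) bounds this by $M^{C-j/2}$, which tends to zero for a large constant $j$. Hence whp
$$
\operatorname{diam}G_t\le2(R+k+1)\le2k_t+2r_t(\log L)+C.\qquad∎
$$

## 7. The lower bound in Theorem 1

**Lemma 11.** Let $T\in[t^{0.99},t)$, $1\le k\le L$ and $\Delta\ge0$ be integers. Let $W$ be a set of ends of $G_T$, of deterministic size, determined by the first $T$ steps. Put
$$
\Lambda=\sum_{T<s\le t}\frac{f(s)q_s^2}{2(s-1)} .
$$
Assume $T\Lambda\ge L^3$ and $|W|\Lambda^k/k!\ge LQ$. Assume also that, for some deterministic $\eta_t\to0$, the following event $\mathcal G$ holds whp: at most $\eta_t|W|^2$ pairs in $W^2$ have distance less than $\Delta$ in $G_t$.

Then whp $\operatorname{diam}G_t\ge2k+\Delta$.

*Proof.* Say that a chain $\mathbf s=(s_1<\dots<s_k)$ in $(T,t]$ *occurs* if:

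1. all its steps are vertex-steps, the parent in step $s_1$ lies in $W$, and the parent in step $s_{i+1}$ is $(s_i,1)$ for each $i<k$;
2. all descendants of its $2k$ ends belong to vertex-steps.

Condition 1 has probability $P_{\mathbf s}=|W|\prod_i f(s_i)/(2(s_i-1))$, and $\sum_{\mathbf s}P_{\mathbf s}\le t^2$. Let $X$ count occurring chains. By Lemma 10(a),
$$
\mathbb EX=\sum_{\mathbf s}P_{\mathbf s}\Bigl((1+o(1))\prod_iq_{s_i}^2+O(t^{-10})\Bigr)
=(1+o(1))\frac{|W|\Lambda^k}{k!}.
$$
The last equality holds because terms with repeated steps form at most a fraction $k^2/(T\Lambda)$ of the expansion of $\Lambda^k$.

Let $Y$ count ordered pairs of disjoint occurring chains. Lemma 10(a) with $4k$ seeds gives $\mathbb EY\le(1+o(1))(\mathbb EX)^2$.

Occurring chains that intersect have the same first step, and each is determined by its last step. So $X\le t$, and on $\mathcal S$ each occurring chain intersects at most $Q$ occurring chains. Thus
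$$
\mathbb EX^2\le\mathbb EY+Q\,\mathbb EX+o(1)\le(1+o(1))(\mathbb EX)^2 .
$$
It follows that whp $Y\ge X(X-Q)\ge\frac12(\mathbb EX)^2$.

Condition on two given disjoint chains occurring, and on all randomness except the parents $e,e'$ in their first steps. Then $(e,e')$ is uniform on $W^2$.

The two chains and their descendants form two trees, attached to the rest of the graph only at the owners of $e$ and $e'$. Changing $(e,e')$ only moves these trees. It changes no distance between ends of $W$, so $\mathcal G$ is determined by the conditioning. The last vertices of the chains are at distance $2k+\operatorname{dist}(e,e')$.

On $\mathcal G$, this distance is less than $2k+\Delta$ with conditional probability at most $\eta_t$. The expected number of such pairs of chains on $\mathcal G$ is therefore at most $\eta_t\mathbb EY=o((\mathbb EX)^2)$. So whp some pair has distance at least $2k+\Delta$. ∎

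*Proof of the lower bound.* If $\lambda_t<t^{-\delta}$, then $k_t\le1/\delta$ and $M=t^\delta$. By (6), $r_t(\log L)\le C$, and there is nothing to prove.

Otherwise $\bar\lambda=\lambda_t$ and $\bar k=k_t\ge100$. Take $T=\lceil t/M^6\rceil$ and $k=k_t-50$, and let $W$ consist of all $2T$ ends of $G_T$. By (3),
$$
\Lambda\ge\lambda_t-CLM^{-6}\ge(1-1/L)\lambda_t .
$$
In particular $T\Lambda\ge L^3$. By (5),
$$
\frac{|W|\Lambda^k}{k!}\ge cM^{-6}\Bigl(\frac{k+1}{\lambda_t}\Bigr)^{50}\ge cM^{19}\ge LQ .
$$

Apply Proposition 9 with $H=14\log M/(1-p)$, and put $\Delta=\max\{0,2r_t(H)-C\}$. The expected number of pairs of ends at distance less than $\Delta$ is $O(t^2M^{-14})=O(|W|^2M^{-2})$. So $\mathcal G$ holds whp with $\eta_t=1/M$.

Lemma 11 and (6) give $\operatorname{diam}G_t\ge2k_t+2r_t(\log L)-C$ whp. This completes the proof of Theorem 1. ∎

## 8. The exact diameter: proof of Theorem 3

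Here (H) holds and $\sum f(s)/s<\infty$. Put $n=\lfloor t/2\rfloor$ and $\deg=\deg_n$, giving degree zero to vertices born after step $n$. Constants in this section may depend on $f$.

### A negative moment

Fix $m$. Condition on the outcomes of at most $L^2$ steps, including the births of distinct vertices $s_1,\dots,s_m\le n$. Vertex $1$ is allowed. We claim that
$$
\mathbb E\prod_{i=1}^m(\deg s_i)^{-\gamma}\le t^{o(1)}\prod_{i=1}^m(s_i/t)^\gamma . \tag{18}
$$

Let $\psi(d)=\prod_{1\le j<d}(1-\gamma/j)\asymp d^{-\gamma}$. Track the product of $\psi(\deg_s s_i)$ over those $s_i$ already born. This product never increases.

Suppose $m'$ of the vertices are born before an unconditioned step $s$. Selecting one of degree $d$ multiplies the product by $1-\gamma/d$. Selecting it twice gives a multiplier exceeding $(1-\gamma/d)^2$ by at most $d^{-2}$. So an edge-step has mean multiplier at most
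$$
\Bigl(1-\frac{m'\gamma}{2(s-1)}\Bigr)^2+O(s^{-2}).
$$
The overall mean multiplier is thus at most $1-(1-f(s))m'\gamma/s+O(s^{-2})$. The sum of $1/s$ over conditioned steps is $O(\log L)$. Multiplying over $s$ proves (18).

### Upper bound

Fix a small $\eta>0$. By (18), whp $\deg 1\ge t^{1-\eta}$. Also, whp every two vertices whose degrees have product at least $t^{1+\eta}$ are joined during $(n,t]$, since each pair fails with probability at most $e^{-ct^\eta}$.

Call a vertex *light* if its degree is below $t^{2\eta}$, and *heavy* if its degree is at least $t^{1/2+\eta}$. Then whp the heavy vertices form a clique containing vertex $1$, and every non-light vertex is within distance one of vertex $1$.

Fix $j$ and thresholds $D_1,\dots,D_j\ge1$. Count vertices $v$ whose birth path begins $v,s_1,\dots,s_j$, with all $s_i\ge2$ and $\deg s_i<D_i$. By Lemma 5 we may restrict to lines with at most $L^2$ ends.

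Reveal the steps on the line of $(v,1)$, and use (F), (18) and Markov's inequality. For $s_i>n$ we drop the degree constraint, since $(D_is_i/t)^\gamma\ge1/2$. The expected count is at most
$$
t^{o(1)}\sum_{v\le t}f(v)\prod_{i=1}^j\sum_{s\le t}\frac{f(s)}{2s}\Bigl(\frac{D_is}t\Bigr)^\gamma
\le t^{1-\gamma+o(1)}\prod_{i=1}^j(D_i/t)^\gamma . \tag{19}
$$

Suppose $2k>2/\gamma$. Take $j=k-1$ and all $D_i=t^{2\eta}$. For small $\eta$, (19) is $t^{1-k\gamma+O(\eta)}=o(1)$. So whp every vertex is within distance $k$ of vertex $1$, and the diameter is at most $2k$.

Suppose $2k+1>2/\gamma$. Take $j=k$, with $D_i=t^{2\eta}$ for $i<k$ and $D_k=t^{1/2+\eta}$. Now (19) is $t^{1-(k+1/2)\gamma+O(\eta)}=o(1)$. So whp every vertex is within distance $k$ of the clique, and the diameter is at most $2k+1$.

Together these give the upper bound $\lfloor2/\gamma\rfloor+1$.

### Lower bound

Let $m=\lceil2/\gamma\rceil-1\ge2$ and $k=\lfloor m/2\rfloor$. Since $m\gamma<2$, we can choose $b\in(0,1)$ with $(k+b)\gamma<1$, and with $b>1/2$ if $m$ is odd.

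Let $V$ be the set of vertices born in $(t^b,2t^b]$, and let $\nu=\mathbb E|V|=t^{b(1-\gamma)+o(1)}$. Then $|V|/\nu\to1$ in probability. Fix a small $\eta>0$. By (18) and Markov's inequality, whp at least $\nu/2$ vertices of $V$ have degree at least $D=\lceil t^{1-b-\eta}\rceil$.

Let $W$ consist of $D$ ends of $G_n$ from each of $\lfloor\nu/2\rfloor$ such vertices. If there are too few, take any set of the same size.

Apply Lemma 11 with $T=n$. By (3), $\Lambda=t^{-\gamma+o(1)}$. Hence $T\Lambda\ge L^3$ and, for small $\eta$,
$$
|W|\Lambda^k/k!=t^{1-(k+b)\gamma-\eta+o(1)}\ge LQ .
$$
Whp only a fraction $O(1/\nu)$ of the pairs in $W^2$ share an owner. So $\Delta=1$ is admissible, and the diameter is at least $2k+1$. This is $m+1$ when $m$ is even.

Suppose $m$ is odd. By (F) and (P), two vertices $i<j$ exist and are adjacent with probability at most
$$
f(i)f(j)\Bigl(\frac1{2i}+\frac t{2ij}\Bigr).
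$$
The two terms account for the birth edge of $j$ and for later edges. The expected number of adjacent pairs in $V$ is thus at most $\nu^2(t^{-b}+t^{1-2b})=o(\nu^2)$. So $\Delta=2$ is admissible, and the diameter is at least $2k+2=m+1$. ∎

## 9. Proof of Corollary 4

(a) Here $\beta=\tau-2$ and $v_j=\beta^jL/2$. So $r_t(x)=\log(L/x)/|\log\beta|+O(1)$ for $x\in\{1,\log L\}$.

The recursion for $w$ reads $w_{s-1}-\beta=(1+(2-p)/s)(w_s-\beta)$. Hence
$$
w_s=\beta+(1-\beta)(t/s)^{2-p}e^{O(1/s)},
$$
and
$$
\lambda_t=\frac p2\int_0^\infty\frac{du}{\beta+(1-\beta)e^{(2-p)u}}+O(t^{-1/2})
=\frac12\log\frac1{1-\beta}+O(t^{-1/2}).
$$
Therefore $|k_t-k_t^*|\le1$, and Stirling's formula gives $k_t^*\sim L/\log L$. The diameter formula follows from Theorem 1.

Whp $G_t$ has at least $pt/2$ vertices. The uniform law on vertices is then at most $4/p$ times the degree-biased law, so Theorem 2 gives the claim about typical distances.

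(b) By (3) and Karamata's theorem, which gives $\sum_{s\le t}f(s)\sim tf(t)$, we have $\lambda_t\asymp f(t)=t^{-o(1)}$. Stirling's formula then gives $k_t\sim L/\log(L/f(t))\to\infty$. By (6),
$$
r_t(\log L)\le C\log(L/\log M)+C=O(\log k_t).
$$
The claim follows from Theorem 1. ∎
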